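# An elementary proof of the LeBrun–Mason rigidity theorem for Zoll connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeBrun and Mason proved by twistor methods that a closed surface with an affine connection whose geodesics are all simple closed curves is either a sphere or the standard real projective plane. We give a short real-variable proof. One application of Stokes' theorem shows that a 1-form with zero integral over every geodesic is exact. As a consequence, the pencils of geodesics are defined by 1-forms lying in a single three-dimensional vector space, and the surface is the projectivization of that space. The proof needs only a $C^2$ connection, which answers a question of LeBrun and Mason.

## 1. Introduction

Let $M$ be a closed connected smooth surface. A torsion-free connection $\nabla$ on $M$ is *Zoll* if the image of every maximal geodesic is an embedded circle. We call these circles *lines*. Two connections are *projectively equivalent* if they have the same unparametrized geodesics. The *conjugacy number* of a Zoll connection is the number of zeros that a nonzero normal Jacobi field has on a line. We show in Section 2 that it is well defined.

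**Theorem.** *Let $\nabla$ be a Zoll connection of class $C^2$ on $M$. Then one of the following holds.*

1. *The conjugacy number is $2$, and $M$ is diffeomorphic to $S^2$.*
2. *The conjugacy number is $1$, and there is a diffeomorphism $\Phi:M\to\mathbb{RP}^2$ such that $\nabla$ is projectively equivalent to the pull-back of the Levi-Civita connection of the round metric. If $\nabla$ is of class $C^{k,\alpha}$, with $k\ge2$ and $0\le\alpha<1$, then $\Phi$ is of class $C^{k+2,\alpha}$.*

### Previous results

The Riemannian case of (2) is Blaschke's conjecture, proved by Green [G]. For connections the theorem is due to LeBrun and Mason. They prove the topological dichotomy in [LM, §2], and their main rigidity theorem [LM, Theorem 3.4] is (2) for $k\geq 3$ and $0<\alpha<1$. We know of no other proof; later applications, such as Bryant's [B], quote theirs. It has five steps:

- Epstein's theorem [E] on foliations of 3-manifolds by circles is used to show that the lines form a manifold.
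- A closed 4-manifold is obtained by blowing down $\mathbb P(TM\otimes\mathbb C)$.
- An almost complex structure on it is integrated by Hill and Taylor's Lipschitz version of the Newlander–Nirenberg theorem. (The classical version suffices for much smoother connections.)
- The resulting complex surface is identified with $\mathbb{CP}^2$ by sheaf cohomology.
- Elliptic regularity gives the smoothness of $\Phi$.

LeBrun and Mason also construct deformations of the round structure on $S^2$ [LM, §4]. That is a separate result, which we do not treat.

### What is new

Our proof uses none of these five steps and no result from [LM]. Its tools are basic ODE theory, Baire's theorem, the elementary topology of surfaces, and calculus with differential forms. It also lowers the regularity hypothesis to $C^2$, an improvement asked for in the last remark of [LM, §3].

The idea is as follows. In case (2), any two lines meet exactly once (Section 2). This implies that a 1-form with zero integral over every line is exact (Section 3). The lines through a point $a$ are the integral curves of a 1-form $\eta_a$. Because they are geodesics,
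$$(\nabla_v\eta_a)(v)=\lambda_a(v)\,\eta_a(v)$$
for some 1-form $\lambda_a$ (Section 4). The difference $\lambda_a-\lambda_b$ has zero integral over every line, so it is exact. After rescaling, all the $\eta_a$ therefore solve the same linear equation. Its solution space has dimension three, and $\Phi(a)=[\eta_a]$ (Section 5).

The integration by parts in Section 3 is adapted from Mukhometov's method for planar domains [Mu]. For 1-forms on manifolds with boundary, see Anikonov–Romanov [AR] and Assylbekov–Dairbekov [AD]. For the round $\mathbb{RP}^2$, Lemma 3 is due to Michel [Mi]. The use of a continuity point of the period function is standard (compare [E]), and so is the local relation between linear first integrals and projective flatness. We prove everything we need.

## 2. How lines meet

Fix an auxiliary smooth Riemannian metric, with unit circle bundle $SM$. The lines, run at unit speed, define a $C^2$ flow on $SM$. For $v\in SM$ let $\ell_v$ be the line tangent to $v$, and let $L(v)$ be its length. As the least period of a flow without fixed points, $L$ is lower semicontinuous. Distinct lines are never tangent, so they meet transversally in finitely many points.

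Near a line $\ell$ use tubular coordinates $(t,y)\sim(t+1,\sigma y)$, with $\sigma=\pm1$ and $\ell=\{y=0\}$. Geodesics that are $C^1$-close to $\ell$ are graphs of solutions of an equation
$$y''=F(t,y,y'),\qquad F(t,0,0)=0, \tag{2.1}$$
with $F\in C^2$. The normal Jacobi fields along $\ell$, which we simply call *Jacobi fields*, are the solutions $J$ of the linearization of (2.1) at $y=0$. The zeros of a nonzero Jacobi field are simple.

**Lemma 1.** *The function $L$ is continuous, and Jacobi fields satisfy $J(t+1)=\sigma J(t)$. There is $n\in\{1,2\}$ such that any two distinct lines meet in exactly $n$ points, and every nonzero Jacobi field has exactly $n$ zeros on its line. If $n=2$, then $M$ is a sphere.*

*Proof.* **Step 1.** The following conditions on a line $\ell$ are equivalent.

- (i) $L$ is continuous at a unit tangent vector of $\ell$.
- (ii) Every solution of (2.1) with small initial data satisfies $y(t+1)=\sigma y(t)$.
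- (iii) Some nonzero Jacobi field has two zeros in $\mathbb R$.

If (i) holds, nearby lines have nearly the same length as $\ell$. They therefore close up after one turn, which is (ii). If (ii) holds, $L$ is continuous on a whole neighbourhood of the unit tangent vectors of $\ell$. Also, (ii) gives $J(t+1)=\sigma J(t)$ by differentiation, and hence (iii).

Now assume (iii), and let $I$ be a compact interval containing the two zeros in its interior. By Sturm's separation theorem, every nonzero Jacobi field changes sign on $I$. If (ii) fails, there are solutions $y_j\to0$ such that
$$z_j(t)=\sigma y_j(t+1)-y_j(t)\not\equiv0 .$$
Both $\sigma y_j(t+1)$ and $y_j(t)$ solve (2.1), and their graphs lie on the same embedded circle. If they met they would be tangent, and so equal. Thus $z_j$ has no zero on $I$.

By the mean value theorem, $z_j$ solves a linear equation whose coefficients converge to those of the Jacobi equation. Rescale $z_j$ to have initial data of norm one. A subsequence then converges to a nonzero Jacobi field that does not change sign on $I$, a contradiction.

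**Step 2: every line satisfies (i)–(iii).** The set of continuity points of $L$ is open by Step 1. It is nonempty by Baire's theorem, since $L$ is semicontinuous. Let $C$ be one of its components.

For a fixed line $m$, the number $\#(\ell_v\cap m)$ is locally constant on $\{v\in C:\ell_v\ne m\}$. This set is connected, because it is obtained from a connected 3-manifold by deleting at most two embedded circles. So the number is constant there.

Every open geodesic arc of length $1$ crosses some line transversally, and nearby arcs cross the same line. By compactness there are lines $m_1,\dots,m_N$ such that every such arc crosses one of them. Hence, if $\ell_v$ is not one of the $m_i$,
$$L(v)\le 1+\sum_i\#(\ell_v\cap m_i).$$
It follows that $L$ is bounded on $C$.

Let $v_j\in C$ converge to $v$. We may assume that $L(v_j)\to T$, where $0<T<\infty$. A Jacobi field that vanishes at the initial point of $\ell_{v_j}$ vanishes again after length $L(v_j)$. By continuous dependence, the same holds along $\ell_v$ after length $T$. So $\ell_v$ satisfies (iii), and $v\in C$. Thus $C$ is open and closed, and $C=SM$.

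**Step 3: the number $n$.** By Step 2, $\#(\ell\cap m)$ does not depend on $\ell\neq m$. By symmetry it does not depend on $m$ either. Call it $n$; clearly $n\geq1$. A nonzero Jacobi field is a $C^1$ limit of functions $y_\varepsilon/\varepsilon$, where the graphs of the $y_\varepsilon$ are nearby lines. Since its zeros are simple, it has exactly $n$ of them per period. In particular $\sigma=(-1)^n$.

Rotate an oriented line $\ell$ about one of its points, through lines $\ell_\tau$ with $0\le\tau\le\pi$. For $0<\tau<\pi$, the $n$ points of $\ell\cap\ell_\tau$ move continuously along both curves and never collide. So whether $\ell$ and $\ell_\tau$ give these points the same cyclic order is independent of $\tau$. The two orders agree for $\tau$ near $0$ and are opposite for $\tau$ near $\pi$. Hence $n\le2$.

**Step 4: the case $n=2$.** Here $\sigma=1$, so the unit vectors based on $\ell$ and transverse to it form two open annuli (Birkhoff's annuli). Every other line crosses $\ell$. Flowing until the next crossing therefore identifies $S(M\setminus\ell)$ with the product of these two annuli and an open interval.

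Thus $M\setminus\ell$ has two components, and each component $D$ has $\pi_1(SD)=\mathbb Z$. The homotopy sequence of the circle bundle,
$$0\to\mathbb Z\to\pi_1(SD)\to\pi_1(D)\to1,$$
shows that the free group $\pi_1(D)$ is finite, and hence trivial. So $\ell$ cuts $M$ into two discs. ∎

This proves alternative (1) when $n=2$. **From now on, $n=1$.**

**Lemma 2.**

- (a) *Distinct points $a,x$ lie on exactly one line, denoted $ax$.*
- (b) *Near any point of $M\times M$, the map $(a,w)\mapsto(a,\exp_aw)$ has a $C^2$ local inverse $(a,x)\mapsto(a,w(a,x))$.*
- (c) *The direction $p_a(x)=T_a(ax)\in\mathbb PT_aM$ is a $C^2$ function of $(a,x)$ for $a\ne x$. The map $p_a$ is a submersion, and it maps any line missing $a$ diffeomorphically onto $\mathbb PT_aM$.*

*Proof.* (a) Uniqueness holds because $n=1$. For existence, take a line $\ell$ through $x$ that misses $a$. Send each line through $a$ to its intersection with $\ell$. This is a continuous injection of the circle $\mathbb PT_aM$ into the circle $\ell$, so it is onto.

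(b) If $x=a$, take $w=0$. Otherwise take $w$ such that $\exp_a(sw)$, $0\le s\le1$, is an arc from $a$ to $x$. A nonzero Jacobi field that vanishes at $a$ does not vanish at $x$. So $d\exp_a$ is invertible at $w$, and the inverse function theorem applies.

(c) Locally $p_a(x)=[w(a,x)]$, so $p_a$ is a submersion with the stated regularity. Its fibres are the punctured lines through $a$. A line missing $a$ crosses each fibre once, transversally. ∎

## 3. One-forms with zero integrals

**Lemma 3.** *If a $C^1$ one-form $\omega$ on $M$ has zero integral over every line, then $\omega$ is exact.*

*Proof.* Fix a line $\ell$, parametrized by $c\in\mathbb R/\mathbb Z$. For $c\in\ell$ and $x\in M$ put
$$u_c(x)=\int_c^x\omega ,$$
where the integral is taken along any geodesic arc from $c$ to $x$. By hypothesis the choice of arc does not matter. By Lemma 2(b), $u$ is $C^1$ in $(c,x)\in\ell\times M$. Let $d$ denote the differential in $x$, and set
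$$\mu_c=du_c-\omega .$$
At $x\ne c$, the covector $\mu_c$ annihilates the direction $p_x(c)$ of the line $xc$. We shall show that $\mu_c=0$.

For $x\notin\ell$, the diffeomorphism $p_x:\ell\to\mathbb PT_xM$ gives a sense of rotation in $T_xM$. This orients $M\setminus\ell$. Let $dA$ be the corresponding area form. Let $\psi_c(x)$ be the angle, modulo $\pi$, of $p_x(c)$ in a local positive orthonormal frame. Then $\partial_c\psi_c>0$, and for small $h$,
$$\mu_c\wedge\mu_{c+h}=\langle\mu_c,\mu_{c+h}\rangle\,\tan(\psi_{c+h}-\psi_c)\,dA. \tag{3.1}$$

On the other hand,
$$\mu_c\wedge\mu_{c+h}=d(u_c-u_{c+h})\wedge du_c+\omega\wedge(du_c-du_{c+h}).$$
The last term has integral zero over $c\in\mathbb R/\mathbb Z$. Let $K_\varepsilon$ be the complement of the tubular neighbourhood $\{|y|<\varepsilon\}$ of $\ell$. Stokes' formula $\int_K df\wedge dg=\int_{\partial K}f\,dg$ holds for $C^1$ functions, by approximation. It gives
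$$\int_0^1\!\!\int_{K_\varepsilon}\mu_c\wedge\mu_{c+h}\;dc=\int_0^1\!\!\int_{\partial K_\varepsilon}(u_c-u_{c+h})\,du_c\;dc .$$
Divide by $h$ and let $h\to0$, using (3.1). Both integrands converge uniformly, and we obtain
$$\int_0^1\!\!\int_{K_\varepsilon}|\mu_c|^2\,\partial_c\psi_c\;dA\,dc=-\int_0^1\!\!\int_{\partial K_\varepsilon}(\partial_cu_c)\,du_c\;dc. \tag{3.2}$$

As $\varepsilon\to0$, the curve $\partial K_\varepsilon$ converges in $C^1$ to $\ell$ traversed twice. For $x\in\ell$ we have $u_c(x)=g(x)-g(c)$, where $g$ is a primitive of $\omega$ on $\ell$. Hence
$$\int_\ell(\partial_cu_c)\,du_c=-g'(c)\int_\ell dg=0,$$
and the right side of (3.2) tends to $0$. Since $\partial_c\psi_c>0$ and the sets $K_\varepsilon$ exhaust $M\setminus\ell$, we get $\mu_c=0$ off $\ell$. By continuity, $\omega=du_c$ on all of $M$. ∎

## 4. The 1-form of a pencil

Along an affinely parametrized geodesic $\gamma$, every $C^1$ one-form $\eta$ satisfies
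$$\frac{d}{ds}\,\eta(\dot\gamma)=(\nabla_{\dot\gamma}\eta)(\dot\gamma). \tag{4.1}$$
The right side is a *quadratic* form in $\dot\gamma$. This is where it matters that the lines come from a connection.

**Lemma 4.** *For each $a\in M$ there are a $C^2$ one-form $\eta_a$ and a $C^1$ one-form $\lambda_a$ on $M$ with the following properties. The form $\eta_a$ has a nondegenerate zero at $a$, its kernel at each $x\neq a$ is $T_x(ax)$, and*
$$(\nabla_v\eta_a)(v)=\lambda_a(v)\,\eta_a(v)\qquad\text{for all }v\in TM. \tag{4.2}$$

*Proof.* **Construction.** Near $a$, let $R$ be the radial field, whose value at $\exp_aw$ is the velocity of $s\mapsto\exp_a(sw)$ at $s=1$. It is $C^2$, has a nondegenerate zero at $a$, and satisfies $\nabla_RR=R$. In a smooth chart $(x^1,x^2)$ about $a$, put
$$\eta_a(v)=\det(R,v).$$

On $M\setminus\{a\}$, the $C^2$ line field $T_x(ax)$ is the kernel of a submersion $p_a$ onto a circle. So it has a global unit conormal $\xi$, which is $C^2$. On a punctured disc about $a$ we have $\eta_a=\rho\,\xi$, with $\rho$ of constant sign. After shrinking the disc, extend $\rho$ to a nowhere vanishing $C^2$ function on $M\setminus\{a\}$. This defines $\eta_a$ on all of $M$.

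**Equation (4.2) away from $a$.** If $\eta_a(v)=0$, then $\eta_a(\dot\gamma)$ vanishes identically along the geodesic with initial velocity $v$. By (4.1), the quadratic form $(\nabla_v\eta_a)(v)$ vanishes on the kernel of the nonzero linear form $\eta_a$. It is therefore divisible by $\eta_a$. The quotient $\lambda_a$ is unique and $C^1$.

**Equation (4.2) near $a$.** Put $\theta(v)=\nabla_vR-v$. Differentiating $\det(R,\dot\gamma)$ gives
$$(\nabla_v\eta_a)(v)=\det(\theta(v),v)-\Gamma^i_{ij}v^j\,\eta_a(v).$$
So it suffices to show that each component $\theta^i$ is a $C^1$ multiple of $\eta_a$. We have $\theta^i(R)=0$. Also
$$\theta^i=dR^i+(\Gamma^i_{jl}R^l-\delta^i_j)\,dx^j ,$$
so both $\theta^i$ and $d\theta^i$ are $C^1$.

In the $C^2$ normal coordinates $w=\exp_a^{-1}$, the field $R$ is the Euler field, and $d\theta^i=g^i\,dw^1\wedge dw^2$ with $g^i\in C^1$. Since $\theta^i(R)=0$, the homotopy formula of the Poincaré lemma reduces to
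$$\theta^i=\Big(\int_0^1 s\,g^i(sw)\,ds\Big)\;\iota_R(dw^1\wedge dw^2).$$
This is a $C^1$ multiple of $\iota_R(dx^1\wedge dx^2)=\eta_a$. ∎

## 5. Proof of the theorem for $n=1$

### All pencils solve one equation

Let $a,b\in M$, and let $\gamma$ run along a line that misses both points. By (4.1) and (4.2),
$$\frac{d}{ds}\log\left|\frac{\eta_a(\dot\gamma)}{\eta_b(\dot\gamma)}\right|=(\lambda_a-\lambda_b)(\dot\gamma).$$
The ratio depends only on the direction of $\dot\gamma$, so it is a single-valued function on the line. Therefore $\lambda_a-\lambda_b$ has zero integral over this line. Such lines are dense and $L$ is continuous, so the integral vanishes over every line.

Fix $b$ and write $\lambda=\lambda_b$. By Lemma 3, $\lambda_a-\lambda=df_a$ for some $f_a\in C^2(M)$. Replacing $\eta_a$ by $e^{-f_a}\eta_a$ replaces $\lambda_a$ by $\lambda$. So we may assume that every $\eta_a$ belongs to the vector space
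$$E=\{\,\eta\in C^2(M,T^*M):\ (\nabla_v\eta)(v)=\lambda(v)\,\eta(v)\ \text{ for all }v\in TM\,\}.$$

### The space $E$ has dimension three

Along a given geodesic, the functions $\eta(\dot\gamma)$ with $\eta\in E$ all solve the same linear equation $q'=\lambda(\dot\gamma)\,q$.

Suppose that $\eta\in E$ vanishes at $a$. Then $\eta(\dot\gamma)\equiv0$ on every line through $a$, so $\eta=f\eta_a$ on $M\setminus\{a\}$ for some function $f$. Along a line missing $a$, the function $f$ is a ratio of two solutions of the same linear equation, and so is constant. Thus at each point $df$ vanishes in all directions but at most one. Hence $df=0$, and $f$ is constant.

The evaluation map $\mathrm{ev}_a:E\to T_a^*M$ therefore has kernel $\mathbb R\eta_a$. It is onto, because $\eta_x$ and $\eta_{x'}$ are independent at $a$ whenever $a,x,x'$ are not collinear. So $\dim E=3$.

### The map $\Phi$

Define
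$$\Phi:M\to\mathbb P(E)\cong\mathbb{RP}^2,\qquad \Phi(a)=[\eta_a]=\ker\mathrm{ev}_a .$$
This map is $C^2$, since $\mathrm{ev}_a$ is surjective and $C^2$ in $a$. It is injective, since $a$ is the only zero of $\eta_a$.

To see that it is an immersion, take a curve $a(s)$ with $a(0)=a$ and $\dot a(0)=v\ne0$. Lift $\Phi(a(s))$ to a differentiable curve $\eta^s\in E$ with $\eta^0=\eta_a$. Differentiating $\eta^s|_{a(s)}=0$ at $s=0$ gives
$$\mathrm{ev}_a(\dot\eta^0)=-\nabla_v\eta_a .$$
The right side is nonzero because the zero of $\eta_a$ is nondegenerate. So $\dot\eta^0\notin\mathbb R\eta_a$, which means $d\Phi(v)\ne0$. Since $M$ is compact and $\mathbb P(E)$ is connected, $\Phi$ is a $C^2$ diffeomorphism.

If $v\neq0$ is tangent to a line $m$, then $\eta_a(v)=0$ for every $a\in m$. So $\Phi$ embeds the circle $m$ into, and hence onto, the projective line $\{[\eta]:\eta(v)=0\}$. There is a line through every point in every direction, so every projective line arises in this way. The projective lines are the geodesics of the round metric. Thus $\Phi$ is the required projective equivalence.

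### Regularity of $\Phi$

Suppose that $\nabla$ is $C^{k,\alpha}$, with $k\ge 2$. Let $A$ be the Jacobian matrix of $\Phi$ in a smooth chart of $M$ and an affine chart of $\mathbb{RP}^2$. The flat connection of the affine chart pulls back to a connection with continuous Christoffel matrices $\hat\Gamma_j=A^{-1}\partial_jA$.

Since $\Phi$ maps geodesics to straight lines, $(\hat\Gamma-\Gamma)(v,v)$ is parallel to $v$ for every $v$. Hence
$$\hat\Gamma^i_{jl}=\Gamma^i_{jl}+\delta^i_j\beta_l+\delta^i_l\beta_j$$
for a continuous 1-form $\beta$. The flatness identity
$$\partial_i\hat\Gamma_j-\partial_j\hat\Gamma_i+[\hat\Gamma_i,\hat\Gamma_j]=0$$
holds in the sense of distributions, as one sees by approximating $A$ in $C^1$. Its Ricci contraction expresses $S_{jl}=\partial_l\beta_j-2\partial_j\beta_l$ as a polynomial in $\beta$, $\Gamma$ and $\partial\Gamma$. Since $2S_{jl}+S_{lj}=-3\,\partial_j\beta_l$, we obtain
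$$\partial_j\beta_l=P_{jl}(\beta,\Gamma,\partial\Gamma) \tag{5.1}$$
for certain polynomials $P_{jl}$.

The right side of (5.1) is continuous, so $\beta\in C^1$. Since $\partial\Gamma\in C^{k-1,\alpha}$, repeated use of (5.1) gives $\beta\in C^{k,\alpha}$, and so $\hat\Gamma\in C^{k,\alpha}$. In the same way, $\partial_jA=A\hat\Gamma_j$ gives $A\in C^{k+1,\alpha}$. Thus $\Phi\in C^{k+2,\alpha}$, and the theorem is proved. ∎

**Remark (Green's theorem).** Suppose that, in case (2), $\nabla$ is the Levi-Civita connection of a $C^3$ metric $g$ with curvature $K$. Then (5.1) reads $\nabla\beta=\beta\otimes\beta+Kg$, with $\beta\in C^2$. Differentiating once more and applying the Ricci identity gives $dK=0$; this is Beltrami's theorem. So a $C^3$ Zoll metric on $\mathbb{RP}^2$ has constant curvature.
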